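\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\tto}{\Rightarrow}
\newcommand{\intr}[1]{\llbracket #1 \rrbracket}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Prog}{\mathcal{P}}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\oo}{\mathsf{o}}

\newtheorem{prop}{\textsc{Proposition}}
\newtheorem{thm}{\textsc{Theorem}}

\title{An Incompleteness Theorem for\\ Least and Greatest Fixpoints in Game Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that induction and coinduction do not define all provably winning strategies. We give a total winning innocent strategy for the sequent $\mu X.X\vee X\vdash\bot$ which runs in polynomial time and is provably winning in $\mathsf{ACA}_0$, but is not the interpretation of any proof of $\mu LJ$. It stays undefinable if arbitrary functions on the integers are added as oracles. Hence the characterization of the functions of $\mu LJ$ by provable totality does not extend to strategies. The proof studies where a terminating higher-order program can store its inputs, and applies to all valid non-wellfounded programs with finitely many sequents.
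\end{abstract}

\section{Introduction}

A game model is fully complete when each of its strategies comes from a proof \cite{AJ}. If proofs can denote infinite strategies, some effectivity condition has to be imposed first. For PCF, computability is enough \cite{HO}. For a total language a diagonal argument shows that it is not, and the natural condition is that the strategy be \emph{provably} winning in a theory of the same strength as the language.

Clairambault \cite{C09} introduced $\mu LJ$, intuitionistic propositional logic with least and greatest fixpoints, and interpreted it by total winning innocent strategies (see also \cite{C13}). He obtained definability for an infinitary calculus. For finite proofs, he asked whether completeness holds for a suitable class of recursive winning strategies, either exactly or up to observational equivalence.

The later results that we know of are positive. Baelde, Doumane and Saurin \cite{BDS15} proved completeness in ludics for essentially finite designs, which behave as copycats after a finite computation. Cyclic proofs can be turned into inductive ones in many settings; see \cite{GO} for a recent account. Most relevant here, Curzi and Das \cite{CD} proved that finite and circular proofs of $\mu LJ$ both represent exactly the provably recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$. This suggests that the definable strategies are the recursive ones which this theory proves winning.

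We prove that this is false, and that neither a complexity bound such as polynomial time nor a much weaker theory repairs it. Our counterexample keeps finitely many pointers into a tree that it explores, and descends lexicographically on them. No choice of induction invariants, at any types, yields this strategy. The obstruction is independent of computability: it holds for infinite, non-recursive programs as well, provided that they use finitely many sequents. It also appears on functions from lazy integers to booleans, and it survives observational equivalence if the result type is a propositional variable.

The model for such intensional lower bounds is Colson's theorem that first-order primitive recursion lacks the natural algorithm for the minimum \cite{Col91}. That gap closes at higher types, and Colson proved a representation theorem for unary algorithms of system~T in the domain of lazy integers \cite{Col96}. Strategies are finer, since they record each evaluation of an argument, and the gap we find persists at all types. Longley \cite{Lon16,Lon18} obtained non-definability results for fragments of PCF by analysing B\"ohm trees. We work instead on the hidden part of the computation.

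We borrow three ideas. The validity condition for programs, and the style of its soundness proof, come from non-wellfounded proof theory \cite{NW,San,BDS16}. Blaming one participant for an infinite interaction goes back to Coquand and Berardi \cite{Coq95,Coq26}. One step uses the strictness of the hierarchy of parity conditions, due to Wagner \cite{Wag}.

Section 2 defines the strategy, introduces programs and translates $\mu LJ$ into them. Section 3 establishes two constraints on the infinite computations of any valid program, then shows how Opponent forces a program for our strategy to violate one of them.

\section{Games and Programs}

\subsection{Formulas and Traces}

Formulas of $\mu LJ$ are built from $\top$, $\bot$ and variables by $\wedge$, $\vee$, $\tto$, $\mu$ and $\nu$. Bound variables are positive. They are also \textbf{guarded}: within its binder, each occurrence is under a $\vee$ or on the left of a $\tto$. This says that the corresponding hole of the arena is not initial, as the model of \cite{C09} requires. The rules are those of LJ with cut, together with
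\[
\frac{\Gamma\vdash F[\mu X.F]}{\Gamma\vdash\mu X.F}\,\mu_r\qquad
\frac{F[Q]\vdash Q}{\mu X.F\vdash Q}\,\mu_l\qquad
\frac{F[\nu X.F]\vdash B}{\nu X.F\vdash B}\,\nu_l\qquad
\frac{Q\vdash F[Q]}{Q\vdash\nu X.F}\,\nu_r
\]
where $F[Q]$ is $F[Q/X]$. The auxiliary functor rules of \cite{C09} expand into these without changing the interpretation \cite[Theorem 3]{C09}.

We use the following facts about the innocent strategy $\intr{\pi}$ associated with a proof $\pi$.
\begin{itemize}
\item The rules of LJ are interpreted by the cartesian closed structure and the weak coproduct.
\item A fixpoint and its unfolding have the same paths, and $\mu_r$, $\nu_l$ are interpreted by copycat.
\item The action $F(f)$ of a formula on a strategy plays copycat outside the holes and $f$ inside them. Thus it commutes with $\wedge$, $\tto$ and unfolding.
\item Up to unfolding, the interpretations $s^\dagger$ and $s^\ddagger$ of $\mu_l$ and $\nu_r$ satisfy $s^\dagger=F(s^\dagger);s$ and $s^\ddagger=s;F(s^\ddagger)$.
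\end{itemize}
An innocent strategy is determined by its P-views, so we may calculate in the larger category where the bracketing condition is dropped \cite{Lai}. There $A\vee B$ has the arena of $(A\tto\bot)\tto(B\tto\bot)\tto\bot$. In traces and programs we treat $\vee$ as this abbreviation.

\subsubsection{Traces.}
A \textbf{trace} is a sequence of closed formulas in which each step goes from $B\wedge C$ or $B\tto C$ to a specified one of $B$ and $C$, or from a fixpoint to its unfolding. A \textbf{left step} goes from $B\tto C$ to $B$. An entry is positive or negative according as the number of earlier left steps is even or odd.

We recall some standard facts \cite{NW,BDS16,CD}. Only finitely many formulas occur in the traces from a given one. Among the formulas that occur infinitely often in an infinite trace, one is a subformula of all the others. It is a fixpoint, and by positivity its sign is eventually constant.

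The trace is \textbf{winning} if this formula is a positive $\nu$ or a negative $\mu$, and \textbf{losing} otherwise. Deleting a finite prefix preserves this status if the prefix has an even number of left steps, and reverses it otherwise. This is a parity condition. Give an entry $B$ of size $|B|$ the \textbf{priority} $2|B|$ if it is a positive $\nu$ or a negative $\mu$, and $2|B|+1$ otherwise. A trace is then winning iff its least recurring priority is even.

A \textbf{frame} of $A$ is a trace from $A$ to $\bot$ without left steps. Its \textbf{argument types} are the left-hand sides of the implications that it passes. By guardedness $A$ has finitely many frames, one for each initial move of its arena. A frame and a choice of one of its arguments determine a finite trace with exactly one left step.

\subsection{The Lexicographic Strategy}

Let $\Omega=\mu X.X\vee X$. Its arena has a question and two answers $L$ and $R$, each of which enables the question again. A P-view on $\Omega\tto\bot$ describes a growing tree. The \textbf{nodes} are the Opponent moves, beginning with the initial one. Player \textbf{queries} a node by pointing to it, and Opponent's answer is a new child of that node. A node may be queried many times. We write $y\leq z$ if $z$ belongs to the subtree rooted at $y$. A \textbf{branch} is an infinite path in the tree of nodes.

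To \emph{read a number}, Player queries the initial node, then its new child, and so on until the answer is $R$. The number read is the number of answers $L$. The nodes so created are never used again. All other nodes are \textbf{working} nodes, and are named by their order of creation.

The strategy $\Lex$ first reads a number $k$ and sets \textbf{pointers} $r_0,\dots,r_k$ to the initial node. It then plays in \textbf{rounds}. In a round it reads a number and decodes it as an \textbf{instruction}, which consists of a finite list of working nodes and of new values $r'_0,\dots,r'_k$ for the pointers. It queries the listed nodes in order. It then checks that, for some $j$,
\[
r'_i=r_i\ \text{ for all } i<j\qquad\text{and}\qquad r_j<r'_j ,
\]
and updates the pointers. If an instruction is malformed, names a node that does not exist when it is needed, or fails this check, then $\Lex$ queries the newest node for ever.

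\begin{prop}\label{lex}
$\Lex$ is a total winning innocent strategy on $\Omega\tto\bot$, provably in $\mathsf{ACA}_0$. Its next move is computable in polynomial time from the P-view.
\end{prop}
\begin{proof}
Totality and the time bound are clear. By bracketing, a non-initial Opponent move answers the preceding question, so each thread of a play is a P-view. Under the winning condition of \cite{C09}, Player wins if the paths played in $\Omega$ take the loop unboundedly often. It therefore suffices to find a branch in each infinite view.

An unfinished reading or a faulty instruction gives a branch at once. Otherwise, let $j$ be the least index used in infinitely many checks. From some round on $r_j$ only increases, and it does so infinitely often. This argument is arithmetical in the view.
\end{proof}

We call $r_0$ the \textbf{focus}. A \textbf{regular run} is a view of $\Lex$ made of finitely or infinitely many complete rounds, in which:
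\begin{itemize}
\item all instructions are correct and all listed queries are answered $L$;
\item all pointers and all listed nodes are $\geq$ the current focus.
\end{itemize}
Only regular runs will matter for the lower bound.

\subsection{Programs and Termination}

A \textbf{program} has a set of \textbf{symbols}, each with a sequent $B_1,\dots,B_n\vdash A$ of closed formulas. A \textbf{term} is a typed variable or an expression $G(t_1,\dots,t_n)$, typed according to the sequent of $G$. A \textbf{closure} is a term without variables. A \textbf{command} is an expression $h\cdot v(t_1,\dots,t_m)$, where $v$ is a frame of the type of the term $h$ and the $t_j$ have its argument types. We omit $v$ when it is the only frame. A \textbf{state} is a command without variables.

The program also has a set of \textbf{rules}
\[
G(\vec x)\cdot u(\vec y)\ \to\ h\cdot v(t_1,\dots,t_m).
\]
The \textbf{stored} variables $\vec x$ and the \textbf{argument} variables $\vec y$ are distinct, the right-hand side uses no others, and no $t_j$ is a variable. Rules rewrite whole states. A program may have infinitely many symbols and rules. It is \textbf{deterministic} if it has exactly one rule for each $G$ and $u$, and \textbf{bounded} if its symbols have finitely many different sequents.

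\subsubsection{Validity.}
Programs are non-wellfounded proofs with cuts, written in $\eta$-long form, and we impose the usual condition on their infinite paths. A \textbf{lineage} is an infinite sequence of rules together with, in the right-hand side of each, a chosen occurrence of the symbol of the next. Variables of consecutive rules are \textbf{linked} in two ways.
\begin{itemize}
\item If the chosen occurrence is $G'(s_1,\dots,s_n)$ and $s_i$ is a variable, this variable is linked to the $i$-th stored variable of the next rule.
\item If $h$ is a variable and the chosen occurrence is $t_j$ itself, then $h$ is linked to each argument variable $y'_i$ of the next rule. This link carries the trace from the type of $h$ to that of $y'_i$ determined by $v$, $j$, the next frame and $i$.
\end{itemize}
The program is \textbf{valid} if every lineage contains a sequence of consecutive links, starting anywhere, whose combined trace is infinite and losing.

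\subsubsection{Inputs.}
We add a constant $\oo:\Omega$ with the two rules
\[
\oo\cdot(k_L,k_R)\to k_L\cdot(\oo)\qquad\qquad \oo\cdot(k_L,k_R)\to k_R\cdot(\oo).
\]
A use of one of them is a \textbf{query}. Right-hand sides may mention $\oo$, but these two rules are not part of the program and do not occur in lineages. A \textbf{query chain} is an infinite sequence of queries, each applied to a copy of the $\oo$ produced by the previous one. Here copies are made by substitution for the variables of a rule. An $\oo$ written in a right-hand side is new.

\begin{prop}\label{term}
Every infinite computation of a valid program contains a query chain.
\end{prop}
\begin{proof}
First suppose that $\oo$ is absent. We show that no state \emph{diverges}, that is, has an infinite computation.

The game on a closure $V$ is played as follows. The attacker chooses a diverging state $V\cdot u(\vec W)$ and the defender chooses an index $i$. They continue with the game on $W_i$, with their roles exchanged. A player who cannot move loses. An infinite play gives a trace from the type of $V$, and the original defender wins iff this trace is winning. This is a parity game, hence it is determined \cite{Zie}. Call $V$ \emph{safe} if the defender wins. If $V$ and all $W_i$ are safe then $V\cdot u(\vec W)$ does not diverge, since otherwise the attacker would win by playing it. So it suffices to show that all closures are safe.

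If not, take a minimal unsafe closure $G(\vec V)$. A winning attack gives a diverging state $G(\vec V)\cdot u(\vec W)$. We maintain such a state together with, for each of the closures $\vec V,\vec W$, a play in which we are currently defending that closure and follow a winning strategy. Consider the first rule of an infinite computation from the state, with right-hand side $h\cdot v(\vec t)$. Safety of its subterms refers to their instances.
\begin{itemize}
\item Suppose that $h$ is a variable and all non-variable proper subterms of the $t_j$ are safe. Submit the new state as an attack in the play attached to $h$. Our strategy chooses $j$, then attacks $t_j$ with a diverging state $t_j\cdot u'(\vec W')$. We go on with this state, and the $\vec W'$ continue the play of $h$.
\item Otherwise some non-variable subterm is unsafe, and if $h$ is a variable we can take it strictly inside some $t_j$. Take a minimal such subterm. We go on with the state given by a winning attack on it, in a new play.
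\end{itemize}
In both cases, each stored closure of the new state either comes from a variable and keeps its play, or is safe and begins a new one. We obtain a lineage in which every sequence of links follows a play that we win. All its infinite traces are winning, contrary to validity.

Now consider an infinite computation with $\oo$ and without a query chain. Arrange the initial and the new occurrences of $\oo$ in a forest, the children of an occurrence being those produced by queries on its copies. This forest is well-founded. Replace each occurrence by a constant $\oo_\gamma$, where $\gamma$ is its rank. The result is an infinite computation of the program which has the rules $\oo_\gamma\cdot(k_L,k_R)\to k_b\cdot(\oo_\delta)$ for $\delta<\gamma$, and the original rules with arbitrary ranks on their occurrences of $\oo$. That program is valid, which contradicts the first part.
\end{proof}

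Consider a deterministic valid program with a distinguished symbol $G$ of sequent $\Omega\vdash\bot$, started in $G(\oo)\cdot()$. Label this $\oo$ by the initial node, let copies inherit labels, and label the $\oo$ produced by a query by a new child. Each computation then spells a P-view on $\Omega\tto\bot$, and we say that the program \textbf{performs} this view.

\subsection{Interpretation of $\mu LJ$}

\begin{prop}\label{transl}
For every proof $\pi$ of $\Omega\vdash\bot$ in $\mu LJ$, there is a finite deterministic valid program which performs exactly the P-views of $\intr{\pi}$.
\end{prop}
\begin{proof}
Replace any free propositional variables by $\bot$. We introduce a symbol $G$ for each inference, and write $\pi_1,\pi_2$ for the symbols of its premises. If $e,e'$ are lists of arguments and projections, the equation $G(\vec x)\,e=h\,e'$ abbreviates the rules
\[
G(\vec x)\cdot e\,u(\vec y)\to h\cdot e'\,u(\Id\,\vec y)
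\]
for all frames $u$ of the remaining type. Here $\Id\,\vec y$ is the list of the $\Id(y_i)$, and the symbols $\Id$ are given by $\Id(z)=z$. The rules other than $\mu_l$ and $\nu_r$ are translated as follows, with the evident sublists of variables; $\top_r$ needs no rule.
\[
\begin{array}{ll}
ax & G(z)=z\\
\text{structural},\ \mu_r & G(\vec x)=\pi_1(\vec x')\\
Cut & G(\vec x,\vec x')=\pi_2(\vec x',\pi_1(\vec x))\\
\tto_r,\ \wedge_r & G(\vec x)\,y=\pi_1(\vec x,y),\qquad G(\vec x).i=\pi_i(\vec x)\\
\tto_l & G(\vec x,\vec x',z)=\pi_2(\vec x',H(z,\vec x)),\qquad H(z,\vec x)=z\;\pi_1(\vec x)\\
\wedge_l,\ \nu_l & G(\vec x,z)=\pi_1(\vec x,H(z)),\qquad H(z)=z.i\ \text{ or }\ H(z)=z\\
\bot_l & G(\vec x,z)\cdot u(\vec y)\to z\cdot()\\
\vee_r & G(\vec x)\cdot(k_1,k_2)\to k_i\cdot(\pi_1(\vec x))\\
\vee_l & G(\vec x,z)\cdot u(\vec y)\to z\cdot(K^u_1(\vec x,\vec y),K^u_2(\vec x,\vec y))\\
 & K^u_i(\vec x,\vec y)\cdot(a)\to\pi_i(\vec x,a)\cdot u(\Id\,\vec y)
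\end{array}
\]

Consider now $\mu_l$ or $\nu_r$, with fixpoint $\varphi$ of body $F$, invariant $Q$ and premise $s$. Let $C$ range over $X$ and the finitely many formulas reached from $F$ by trace steps, with $X$ left free. We use symbols $M_C$, which convert between $C[\varphi]$ and $C[Q]$, and the equations
\[
\begin{array}{c}
M_\bot z=z,\qquad M_{C\tto D}\,z\,y=M_D(z\,(M_Cy)),\qquad (M_{C_1\wedge C_2}z).i=M_{C_i}(z.i),\\[3pt]
M_{\kappa Y.C}\,z=M_{C[\kappa Y.C/Y]}\,z\qquad(\kappa=\mu,\nu),\\[3pt]
M_Xz=s(M_Fz)\ \text{ for }\mu_l,\qquad\qquad M_Xz=M_F(s\,z)\ \text{ for }\nu_r .
\end{array}
\]
The symbol of the inference is $M_X$. The rule for $M_C(z)\cdot u(\vec y)$ is obtained by applying these equations from left to right along $u$. If $X$ is not met, its right-hand side has head $z$ and arguments $M_{C_j}(y_j)$. Otherwise, let $z\,e$ be the expression accumulated when $X$ is met, and $\vec y'$ the remaining arguments.
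\begin{itemize}
\item For $\mu_l$, the right-hand side has head $s(M_F(z\,e))$ and arguments $\Id\,\vec y'$. We make $M_F(z\,e)$ a single auxiliary symbol, which stores $z$ and the variables of $e$. Its rules are obtained from the same equations.
\item For $\nu_r$, it has head $s(z\,e)$ and arguments $M_{C_j}(y'_j)$. We make $z\,e$ a single auxiliary symbol $H$, with $H(z,\dots)=z\,e$.
\end{itemize}
By guardedness, $X$ is not met when following a frame from $F$. Hence there are finitely many auxiliary symbols.

\emph{Validity.} A lineage eventually stays among the symbols $\Id$, or among those of a single $\mu_l$ or $\nu_r$. In the first case it contains two sequences of links, which supply the head variable in turn. Their traces differ by a prefix with one left step, so one of them is losing.

In the second case there are likewise two sequences. They follow the same sequence of formulas $C$, with $X$ followed by $F$, one through the $C[\varphi]$ and the other through the $C[Q]$. The first is never interrupted, and the second is interrupted only where $X$ is passed. If $X$ is passed finitely often, both traces are decided by the same inner fixpoint, with opposite signs, so one is losing. If $X$ is passed infinitely often, the first trace is decided by $\varphi$. There $\varphi$ is positive for $\mu_l$ and negative for $\nu_r$, so this trace is losing.

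\emph{Correctness.} Interpret the symbol of an inference by the strategy of its subproof, $M_C$ by $C(s^\dagger)$ or $C(s^\ddagger)$, and the other symbols by their defining expressions. By the facts of Section 2.1, every rule is an equation between strategies. Regard the labelled occurrences of $\oo$ as variables $x_i:\Omega$, one for each node. By Proposition~\ref{term}, each state reduces without queries to a state $x_i\cdot(K_L,K_R)$, which has the same interpretation. The P-views of this strategy begin by querying $x_i$, and after the answer $b$ they continue as those of $K_b\cdot(x_{\mathrm{new}})$. The claim follows by induction on views.
\end{proof}

\section{Incompleteness}

We now prove the following theorem.

\begin{thm}\label{main}
No bounded deterministic valid program performs all regular runs of $\Lex$.
\end{thm}

Sections 3.1 and 3.2 apply to any deterministic valid program $\Prog$.

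\subsection{Edges and Wires}

We view a state $G(\vec V)\cdot u(\vec W)$ as a finite tree whose \textbf{vertices} are the occurrences of symbols, including $\oo$. Its root $G$ is the \textbf{head}, and $\vec V,\vec W$ are the immediate subtrees. Each edge has a closure \textbf{under} it, and its type is the type of that closure. \textbf{Time} counts computation steps. Vertices and edges always belong to the state at a specified time. They should not be confused with nodes, which belong to the P-view.

\subsubsection{Descendants.}
Each vertex at time $t+1$ has an \textbf{ancestor} at time $t$. The ancestor of a copy is its original, and the ancestor of a symbol written in the right-hand side is the old head. Adjacent vertices have adjacent or equal ancestors, so paths are mapped to walks. Iterating, we say that a vertex \textbf{descends} from its ancestors. An edge $d$ descends from an edge $c$ if the two ends of $d$ descend from the two ends of $c$. We allow $d=c$.

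In one step, an edge $c$ has descendants of two kinds. The first kind lie above a copy of the closure under $c$. The second kind arise when this closure is substituted for the head variable of a right-hand side $h\cdot v(\vec t)$: the edges from the new head to the $t_j$ then descend from $c$, with upper and lower ends exchanged. We say that these arise by \textbf{opening} $c$.

If we name the ends of $c$ by $0$ and $1$, its descendants inherit the names, and each of them divides its state into a \textbf{side} $0$ and a side $1$. Every later vertex descends from one of the two sides of $c$. We shall often use the following immediate fact.
\begin{quote}
$(*)$\quad An edge joins a descendant of side $0$ of $c$ to a descendant of side $1$ of $c$ if and only if it descends from $c$.
\end{quote}

\subsubsection{Places.}
A node is \textbf{born} when the occurrence of $\oo$ that it labels first appears. Its \textbf{place} at that time is this occurrence, and its place at an earlier time is the corresponding ancestor. Thus the place of a node picks out, in hindsight, the copy of the input which will be used to create it. If $y\leq z$, then $y$ and $z$ have the same place at all times up to the birth of $y$. Consequently a branch has a place at every time.

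When we say that a node is on a side of an edge $d$, or that $d$ \textbf{separates} two nodes, we refer to their places at the time of $d$. This implies that they are born no earlier than that time. Separated nodes are incomparable.

\subsubsection{Wires.}
A \textbf{wire} is a sequence of edges $(e_t)_{t\geq t_0}$, each descending from the previous one. It is \textbf{active} if infinitely many of its steps are openings. The head changes sides exactly at the openings. In any other step, a vertex under $e_{t+1}$ has its ancestor under $e_t$. Hence a wire is active as soon as the head, or some branch, changes sides infinitely often.

The frames and arguments at the openings of an active wire form an infinite trace from the type of $e_t$. The wire \textbf{blames} the side under $e_t$ if this trace is losing, and the other side if it is winning. This does not depend on $t$, because an opening exchanges the sides and contains one left step.

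\subsection{Two Constraints on Infinite Computations}

Both constraints are proved by replaying the computation in a larger valid program, in which some closures can be forgotten and guessed again later.

A symbol added to $\Prog$ is \textbf{wild} if, besides any rules of its own, it may behave as any closure $U$ of the same type built from $\Prog$ and $\oo$. Formally, for each such $U$ and each frame $u$, it has the \textbf{wild rules} whose right-hand sides are the one-step reducts of $U\cdot u(\vec y)$. These rules ignore the stored variables. After a wild rule a lineage stays in $\Prog$, so wild rules do not affect validity. The occurrences of $\oo$ in $U$ become new, so no query chain passes through them at that step.

\begin{prop}\label{blame}
For every active wire of an infinite computation, some branch is eventually always on the blamed side.
\end{prop}
\begin{proof}
Start at a time when the head is on the blamed side, and group the later openings of the wire in pairs. In the $n$-th pair, the closure under the wire, of type $B_n$, is first called with a frame $u_n$, and the wire continues above the $i_n$-th argument. Later a copy of this argument is called with a frame $v_n$, and the wire continues above the $j_n$-th argument.

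Add to $\Prog$ a wild constant $\star$ of each type, and wild constants $f_n:B_n$ with the further rules
\[
f_n\cdot u_n(\vec y)\ \to\ y_{i_n}\cdot v_n(\star,\dots,\star,f_{n+1},\star,\dots,\star),
\]
where $f_{n+1}$ is in position $j_n$. The trace of the wire from $B_0$ is winning, since the closure under it is not blamed. The links along the lineage $f_0,f_1,\dots$ carry this trace with its first opening deleted, which is losing. So the extended program is valid.

This program can replay the states in which the head is on the blamed side, with some closures replaced by wild constants and the closure under the wire replaced by the current $f_n$. Steps of symbols that have not been replaced are replayed unchanged. When a wild constant comes to the head without the wire being opened, it behaves as the closure that it replaces. When the wire is opened, the rule above skips to the state that follows the next opening. This is correct because the $i_n$-th argument is only copied in the meantime.

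The replay is infinite, so it has a query chain by Proposition~\ref{term}. This chain follows a branch of the original computation. From its first query on, the place of the branch is an occurrence of $\oo$ present in the replay or, during a skipped period, lies in the $i_n$-th argument. In both cases it is on the blamed side.
\end{proof}

The second constraint says that a program cannot keep wrapping, from the outside, the input responsible for its termination.

\begin{prop}\label{wrap}
Suppose that an infinite computation has a unique branch $\beta$. Then there is no sequence of edges $c_1,c_2,\dots$, at increasing times, such that for every $n$:
\begin{itemize}
\item $\beta$ is under $c_n$;
\item the lower end of $c_n$ does not descend from a vertex under any $c_m$ with $m<n$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that there is one, and let $v_n$ be the lower end of $c_n$. For $n\geq2$ the place of $\beta$ descends from a vertex under $c_1$, whereas $v_n$ does not. So $v_n$ is a symbol of $\Prog$, and the place of $\beta$ is in one of its stored closures.

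Add to $\Prog$ a marked copy of itself, with marked symbols in the right-hand sides, and make all marked symbols wild. The constant $\oo$ is never marked. The extended program is valid. Replay the computation from the marked initial state. Whenever the head is a marked copy of some $v_n$ with $n\geq2$, use the wild rule for the unmarked version of that same closure. At all other steps use the ordinary rule. Erasing the marks gives back the original computation.

An unmarked symbol of $\Prog$ can only descend from a vertex under some earlier $c_m$. Hence each $v_n$ with $n\geq2$ is marked. The place of $\beta$ comes to the head at some later time. Before that, the copy of $v_n$ above it is either executed by a wild rule, or discarded by another wild rule. In either case the place of $\beta$ becomes a new occurrence of $\oo$, not produced by a query.

This happens after the time of $c_n$ for every $n\geq 2$, so no query chain follows $\beta$. As $\beta$ is the only branch, this contradicts Proposition~\ref{term}.
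\end{proof}

\subsection{Splitting and Steadiness}

From now on, suppose that $\Prog$ is bounded and performs all regular runs. There is a bound $w$ on the degrees of vertices. Only finitely many priorities, say $N$, occur in traces from the types of edges. Opponent begins by choosing $k=N+2$.

A \textbf{position} is a finite regular run with this value of $k$, together with its computation. Extensions of positions are understood to be positions, and may be trivial. We consider only working nodes. A node is \textbf{eligible} at a position if it is strictly greater than the focus.

Opponent can do either of the following in one round.
\begin{itemize}
\item He can move the focus to any eligible node, by setting all pointers to that node.
\item He can keep the focus, have any finite list of nodes $\geq r_0$ queried, and move $r_2,\dots,r_k$ to any nodes $\geq r_0$. For this he adds a query at $r_1$ and moves $r_1$ to the new child.
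\end{itemize}
If the focus moves infinitely often in a regular run, then the run has a unique branch, which passes through all the foci.

The next proposition is where the number of pointers is used. A single wire has too few priorities to tell which of two subtrees contains the branch.

\begin{prop}\label{split}
Suppose that an edge $e$ separates two eligible nodes $a$ and $b$ at some position. Then there is an extension with the same focus in which a descendant of $e$ separates two nodes $\geq a$, or two nodes $\geq b$.
\end{prop}
\begin{proof}
Suppose not, and name the ends of $e$ so that $a$ is on side $1$. For $2\leq j\leq k$, let the \emph{home} of $r_j$ be $a$ if $j$ is even and $b$ if $j$ is odd. First send these pointers home.

To each sequence $j_1j_2\cdots$ in $\{2,\dots,k\}^\omega$ we associate an infinite regular run. Its $n$-th further round queries $a$ and $b$, creating children $a_n$ and $b_n$. It then queries $r_{j_n}$, moves this pointer to the new child, and sends the pointers of larger index home. This run has a unique branch. The branch passes through $a$ if $\liminf j_n$ is even, and through $b$ otherwise.

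We build a wire $(e_t)$ starting from $e$ with the following property: among nodes born at time $t$ or later, those $\geq a$ are on side $1$ of $e_t$ and those $\geq b$ are on side $0$. Given $e_t$, take the least $n$ such that $a_n$ and $b_n$ are born after $t$. The path from $a_n$ to $b_n$ at time $t+1$ is mapped to a walk which must traverse $e_t$ from end $1$ to end $0$. Let $e_{t+1}$ be the first edge of the path that is mapped to such a traversal. It has the required property, since by assumption it separates no two nodes $\geq a$ and no two nodes $\geq b$.

The head is on side $1$ just before each $a_n$ is born, and on side $0$ just before each $b_n$ is born. So the wire is active. By Proposition~\ref{blame}, it blames side $1$ iff $\liminf j_n$ is even. Each $e_t$ depends on finitely many $j_n$. Reading off the priorities of the trace, we obtain a monotone map from finite words over $\{2,\dots,k\}$ to finite words of priorities. On infinite inputs it has infinite outputs, and for a fixed $\varepsilon$,
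\[
\liminf(\text{output})\equiv\liminf(\text{input})+\varepsilon\pmod 2 .
\]

We conclude by the usual argument for the parity hierarchy \cite{Wag}. For a finite input $z$, let $p_j(z)$ be the least priority that can still be output by extending $z$ with letters $\geq j$. It cannot decrease under such extensions. For $j=2,\dots,k$ in turn, extend the current input by letters $\geq j$ until this value is maximal, and call the value $p_j$. From that input, append alternately the letter $j$ and a word of letters $\geq j$ which outputs $p_j$. This gives an input with $\liminf$ equal to $j$ whose output has $\liminf$ equal to $p_j$, so $p_j\equiv j+\varepsilon$. By construction $p_j\leq p_{j+1}$. Therefore $p_2<\dots<p_k$ are $N+1$ distinct priorities, a contradiction.
\end{proof}

Let $d$ descend from $c$, and let $z$ be a node born no earlier than the time of $d$. We say that $z$ \textbf{crosses} between $c$ and $d$ if it is not on the same side of all the edges in the line of descent from $c$ to $d$.

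Let $y$ be a node born no earlier than the time of $c$. The pair $(c,y)$ is \textbf{steady} at a position if there is no extension in which a descendant $d$ of $c$ separates two eligible nodes $\geq y$ that both cross between $c$ and $d$. Eligibility refers here to the end of the extension. A steady pair remains steady in all extensions.

\begin{prop}\label{steady}
Suppose that an edge $e$ separates two eligible nodes at some position. Then there are an extension, with focus $y$, and a descendant $c$ of $e$ such that $(c,y)$ is steady and some descendant of $c$ separates two eligible nodes.
\end{prop}
\begin{proof}
By Proposition~\ref{split}, after an extension some descendant of $e$ separates two nodes $\geq y$, where $y$ is one of the two given nodes. Being incomparable, both are $>y$. Move the focus to $y$. If $(e,y)$ is steady we are done. Otherwise, in some extension a descendant $e'$ of $e$ separates two eligible nodes which both cross between $e$ and $e'$. Start again with $e'$ and these two nodes.

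If this never stops, we obtain an infinite regular run with a unique branch, which passes through all the chosen foci. The edges $e,e',\dots$ lie on one wire, and the branch changes sides between any two of them. So the wire is active, and Proposition~\ref{blame} is contradicted.
\end{proof}

\subsection{The Lower Bound}

Once a pair is steady, splitting can only extract nodes from one side of the edge. Since degrees are bounded, the other side must then create new edges to hold them. Repeating this produces the sequence forbidden by Proposition~\ref{wrap}.

\begin{proof}[Proof of Theorem~\ref{main}]
We construct increasing positions $s_0,s_1,\dots$, edges $c_1,c_2,\dots$ at increasing times, and nodes $y_1<y_2<\cdots$. Call a vertex, at a time no earlier than that of $c_n$, \emph{$n$-free} if it does not descend from a vertex under any of $c_1,\dots,c_n$. All vertices are $0$-free. We ensure the following, the first two conditions for $n\geq1$ only.
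\begin{enumerate}
\item The focus of $s_n$ is $y_n$, this node is under $c_n$, and $(c_n,y_n)$ is steady at $s_n$.
\item The lower end of $c_n$ is $(n-1)$-free.
\item At $s_n$, some edge with two $n$-free ends separates two eligible nodes.
\end{enumerate}
The limit run then has a unique branch, which passes through all the $y_n$. Conditions 1 and 2 contradict Proposition~\ref{wrap}.

For $s_0$, create two children of the initial node. When the first is born their places are different, so some edge separates them. Suppose now that $s_n$ is constructed.

\medskip\noindent\emph{Step 1: the edge $c_{n+1}$.}
Apply Proposition~\ref{steady} to the edge of condition 3. We obtain a steady pair $(c,y)$, with $y$ the focus, and a descendant $d$ of $c$ which separates eligible nodes $a^0$ and $b^0$. The ends of $c$ and of all its descendants are $n$-free. Name the ends so that $y$ is on side $1$ of $c$, and the nodes so that $a^0$ is on side $1$ of $d$. Then $b^0$ crosses between $c$ and $d$.

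As long as the focus stays at $y$, the following hold.
\begin{itemize}
\item[(i)] No descendant of $d$ separates two nodes $\geq b^0$.
\item[(ii)] If $a'\geq a^0$ and $b'\geq b^0$, then at any time from that of $d$ up to their births, the path from $a'$ to $b'$ contains exactly one descendant of $d$.
\end{itemize}
For (i), both nodes would have crossed. For (ii), by $(*)$ the path contains an odd number of descendants of $d$, traversed alternately from end $1$ to end $0$ and from end $0$ to end $1$. A second one would separate $a'$ from $b'$ with $a'$ on its side $0$. Then both nodes would have crossed, contrary to steadiness.

Query $b^0$ and then $a^0$, creating children $b$ and $a$. Just before $b$ is born, its place is the head. Let $c_{n+1}$ be the descendant of $d$ on the path from $a$ to $b$ at that time, and let $y_{n+1}=a$. Then $a$ is under $c_{n+1}$, on side $1$, and condition 2 holds. The pair $(c_{n+1},a)$ is steady, because a node that crosses after $c_{n+1}$ also crosses after $c$. Moreover, using $(*)$, statements (i) and (ii) hold with $c_{n+1},a,b$ in place of $d,a^0,b^0$. We use them in this form below.

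\medskip\noindent\emph{Step 2: many descendants.}
A \emph{fan} of size $l$ at time $t$ consists of nodes $a_1,\dots,a_l\geq a$ and $b'\geq b$, born no earlier than $t$, such that the descendants $d_i$ of $c_{n+1}$ on the paths from $a_i$ to $b'$ at time $t$ are distinct. There is a fan of size $1$. We show that any fan can be enlarged without moving the focus.

Apply Proposition~\ref{split} to $d_1$, $a_1$ and $b'$. By (i), we obtain a descendant $d'$ of $d_1$, at some time $t'$, which separates two nodes $a',a''\geq a_1$. Replace $a_1$ by these two nodes, and replace $a_2,\dots,a_l,b'$ by newly created children. By $(*)$ and (ii), at time $t'$ the edges belonging to $a'$ and $a''$ descend from $d_1$, and the others descend from $d_2,\dots,d_l$ respectively. The edge $d'$ lies on exactly one of the paths from $a'$ and $a''$ to the new $b'$. So the edges of $a'$ and $a''$ differ, and we have a fan of size $l+1$.

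\medskip\noindent\emph{Step 3: a new edge.}
Take a fan of size greater than $w$, and let $p_i$ be the end $0$ of $d_i$. By the degree bound, the $p_i$ are not all equal. Choose $i$ with $p_i$ as far as possible from the place of $b'$, and $j$ with $p_j\neq p_i$. Let $f$ be the first edge on the path from $p_i$ to $b'$.

The edge $f$ comes after $d_i$ on the path from $a_i$ to $b'$. By (ii) it does not descend from $c_{n+1}$, and both its ends descend from side $0$ of $c_{n+1}$. On the path from $a_j$ to $b'$, the vertices that descend from side $0$ are those from $p_j$ onwards. If this path contained $p_i$, then $p_j$ would be farther from $b'$ than $p_i$. So it does not contain $f$, and $f$ separates $a_i$ from $a_j$.

It remains to check that both ends of $f$ are $n$-free. The vertex $p_i$ is, since it descends from the upper end $p$ of $c_{n+1}$. Suppose that the other end is not. By $(*)$, $f$ descends from some $c_m$ with $m\leq n$, and $p_i$ descends from the upper end of $c_m$, which is its end $0$. Let $f'$ be the ancestor of $f$ at the time of $c_{n+1}$. Then $f'$ is an edge different from $c_{n+1}$, and as a descendant of $c_m$ its end $0$ is $p$. Since $a$ is under $c_{n+1}$, it is on the same side of $f'$ as $p$, namely side $0$. But $a\geq y_m$ is on side $1$ of $c_m$. Hence $a_i$ and $a_j$ both cross between $c_m$ and $f$. They are eligible and separated by $f$, which contradicts the steadiness of $(c_m,y_m)$.

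Thus both ends of $f$ are $(n+1)$-free. Move the focus to $a$ and call the resulting position $s_{n+1}$. The nodes $a_i,a_j\geq a$ are incomparable, so they are still eligible. Conditions 1 and 3 hold for $n+1$.
\end{proof}

\subsection{Consequences for $\mu LJ$}

Let $\Nat=\mu X.\top\vee X$. The \textbf{oracle} for a function $g:\mathbb N\to\mathbb N$ is an axiom $\Nat\vdash\Nat$, interpreted by the strategy which reads its argument $n$ completely and then plays the numeral $g(n)$.

\begin{thm}\label{mulj}
The strategy $\Lex$ is not the interpretation of any proof of $\mu LJ$, even with arbitrary oracles. The same holds for a total winning innocent strategy on $\Nat\tto\top\vee\top$, which also runs in polynomial time and is provably winning in $\mathsf{ACA}_0$.
\end{thm}
\begin{proof}
An oracle is computed by the following rules, for $n\in\mathbb N$, where $\overline m$ is the closure for the numeral $m$:
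\[
\begin{array}{rcl}
R_n(z)\cdot(\vec y)&\to& z\cdot(Z_n(\vec y),S_n(\vec y))\\
S_n(\vec y)\cdot(z')&\to& R_{n+1}(z')\cdot(\Id\,\vec y)\\
Z_n(\vec y)\cdot(x)&\to&\overline{g(n)}\cdot(\Id\,\vec y).
\end{array}
\]
They use finitely many sequents. A lineage which stays in them carries the losing trace of $\Nat$ along $z$. So the translation of Proposition~\ref{transl} sends proofs with oracles to bounded valid programs, and Theorem~\ref{main} applies.

For the second claim, play $\Lex$ with successor for $L$ and zero for $R$. Answer the initial question as soon as an instruction is faulty or a listed query is answered by zero. The proof of Proposition~\ref{lex} applies to this strategy. Suppose that a proof denotes it. Precompose with the proof of $\Omega\vdash\Nat$ obtained by $\mu_l$ from the map $\Nat\vee\Nat\vdash\Nat$ which is successor on the left and zero on the right. After the boolean answer, continue with any proof of $\Omega\vdash\bot$. The resulting proof of $\Omega\vdash\bot$ has all regular runs among its views, which is impossible.
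\end{proof}

In particular, the second strategy is not definable in system~T with call-by-name iterators.

\subsubsection{Observational equivalence.}
Let $P$ be a propositional variable, and let
\[
\Omega_P=\mu X.\,(X\tto P)\tto(X\tto P)\tto P .
\]
A query is now a call $x\,k_L\,k_R$ in tail position, so $\Lex$ is a recursive functional program of type $\Omega_P\tto P$, uniform in $P$.

\begin{thm}
No proof $\pi$ of $\Omega_P\vdash P$ is observationally equivalent to $\Lex$ in all instances of $P$. More precisely, for $P=\Nat\tto\Nat$ there is a closed proof $x_0$ of $\Omega_P$ such that $\pi\,x_0\,0$ and $\Lex\,x_0\,0$ evaluate to different numerals.
\end{thm}
\begin{proof}
Since $P$ has no elimination rule, the successive head normal forms of $\pi$ are tail calls to nodes, and they are preserved by substitution for $P$. Taking $P=\bot$, Theorem~\ref{mulj} gives a view common to $\pi$ and $\Lex$ after which they query different nodes. Number its nodes $0,\dots,m$ in order of birth. For $t<m$, its query number $t$ is at a node $i_t\leq t$, receives an answer $b_t$ and creates the node $t+1$.

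For $P=\Nat\tto\Nat$, define closed proofs $x_m,\dots,x_0$ of $\Omega_P$, in this order, by finite case distinction:
\[
x_i\,k_L\,k_R\,t=
\begin{cases}
k_{b_t}\,x_{t+1}\,(t+1)&\text{if $t<m$ and $i_t=i$,}\\
i&\text{otherwise.}
\end{cases}
\]
On $x_0$ and $0$, each of the two programs follows the common view and then returns the number of the node that it queries next.
\end{proof}

\section{Conclusion and Future Work}

We have shown that $\mu LJ$ is not fully complete for any class of strategies that contains the polynomial-time strategies provably winning in $\mathsf{ACA}_0$. For functions on the integers, definability in $\mu LJ$ is governed by proof-theoretic strength \cite{CD}. For strategies there is a further obstruction, which concerns the storage of inputs and which no first-order oracle removes.

Two questions remain open. First, our observational separation uses a propositional variable. At a closed result type, a program may inspect the outcomes of trial evaluations, and we do not know whether every provably winning strategy is then definable up to observational equivalence. Second, Proposition~\ref{split} relies on a fixed number of priorities, so it says nothing about polymorphism or higher-kinded fixpoints. It would be interesting to find a natural total calculus which defines exactly the strategies that its corresponding theory proves winning.

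\end{document}
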